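\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Leighton's theorem for free products of polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 57M10, 22D05, 37B10}
\keywords{Leighton's theorem, uniform lattice, polycyclic group, expansive action, periodic point}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{theononumber}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\begin{abstract}
Leighton's theorem says that two finite graphs with the same universal cover have a common finite cover. For complexes of higher dimension this is false in general. We show that it is true for all finite complexes whose fundamental group is virtually a free product of polycyclic groups. Among the free products of finitely presented solvable linear groups, these are exactly the groups for which the lattice form of Leighton's theorem holds.
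\end{abstract}

\maketitle

\section{Introduction}

A uniform lattice in the automorphism group of a connected locally finite graph $X$ is a subgroup that acts with finite vertex stabilizers and finitely many orbits. For example, a regular covering of a finite graph by $X$ has such a lattice as its deck group. Leighton \cite{Lei} proved that two finite graphs with the same universal cover have a common finite cover. In the formulation of Bass and Kulkarni \cite{BK}, if $X$ is a tree, then any two uniform lattices in $\Aut(X)$ become commensurable after conjugating one of them. Liu \cite{Liu} added that the commensurator of such a lattice is dense.

The question whether Leighton's theorem extends to finite complexes was raised in \cite{Tuc} and \cite{AFS}. The lattices in products of trees of Wise \cite{Wis} and of Burger and Mozes \cite{BM} show that some hypothesis is needed; see also \cite{For}. This leads to the problem of determining the fundamental groups for which the theorem survives. Let us say that a finitely generated group $\Gamma$ has the \emph{Leighton property} if, whenever $\Gamma$ is realized as a uniform lattice in some $\Aut(X)$, every uniform lattice in $\Aut(X)$ has a conjugate commensurable with $\Gamma$. We prove the following.

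\begin{theononumber}[Theorem \ref{theo: main}]
Let $X$ be a connected locally finite graph and let $\Gamma$ and $\Lambda$ be uniform lattices in $\Aut(X)$. Assume that $\Gamma$ is virtually a free product of finitely many polycyclic groups. Then the set of all $g$ such that $\Gamma$ and $g\Lambda g^{-1}$ are commensurable is dense in $\Aut(X)$.
\end{theononumber}

Consequently, two finite simplicial complexes with isomorphic universal covers have a common finite cover as soon as one of them has such a fundamental group. Leighton's theorem also holds for all regular coverings by graphs of polynomial growth.

Together with an obstruction coming from the profinite topology, the theorem settles the above problem for free products of solvable groups of two standard kinds.

\begin{theononumber}[Theorem \ref{theo: classification}]
Let $\Gamma$ be a free product of finitely many groups, each of which is either finitely generated and virtually solvable of finite Pr\"ufer rank, or finitely presented and virtually nilpotent-by-abelian. Then $\Gamma$ has the Leighton property if and only if every factor is virtually polycyclic.
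\end{theononumber}

The second kind includes all finitely presented metabelian groups and all finitely presented solvable linear groups. We do not decide the Leighton property for arbitrary solvable groups.

\medskip

Most extensions of Leighton's theorem concern particular spaces, such as certain Davis complexes and right-angled buildings (\cite{Hag}, \cite{She}) or graphs with fins (\cite{Woo}). Two earlier results impose a hypothesis only on the group, and these are the closest to ours. Bridson and Shepherd \cite{BrS} proved Leighton's theorem for regular coverings by quasitrees, which is the case of virtually free groups. Margolis, Shepherd, Stark and Woodhouse \cite{MSSW} showed, for a class of free products that includes free products of nilpotent groups, that groups acting geometrically on the same space are \emph{abstractly} commensurable. An abstract commensuration need not come from an automorphism of $X$, so it does not produce a common cover. We know of no published proof of the Leighton property even for $\Z^2$.

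The difficulty is that $\Aut(X)$ is usually not discrete. If $\Gamma$ is polycyclic, then $\Aut(X)$ has a compact open normal subgroup $K$, which may be infinite and non-abelian, and $\Gamma$ acts expansively on $K$. A common finite cover amounts to a periodic point in a $K$-torsor. We find such points by cutting $K$ into finitely many invariant pieces, each of which is elementary abelian or a product of simple groups. For a single automorphism or endomorphism, finer decompositions of this type are due to Kitchens \cite{Kit}, Willis \cite{Wil} and Wibmer \cite{Wib}. For $\Gamma=\Z^d$, the density of periodic points in $K$ itself is due to Kitchens and Schmidt \cite{KS}.

To pass to free products we use that the periodic points in a torsor reproduce the Haar measure \emph{exactly} on any given finite partition. This allows us to match finite actions of the different free factors. The use of Haar measure to solve the matching equations is taken from Woodhouse \cite{Woo}. For free groups, the construction of periodic points by matching goes back at least to Bowen \cite{Bow}.

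\medskip

The article is arranged as follows. Section \ref{sec: prelim} fixes notation and states the results we quote about polycyclic groups. Periodic points in torsors are constructed in Section \ref{sec: torsors}. In Section \ref{sec: envelopes} we locate the relevant compact groups inside $\Aut(X)$. The obstruction is the subject of Section \ref{sec: obstruction}, and the two theorems are proved in Section \ref{sec: main}.

\section{Preliminaries and notation} \label{sec: prelim}

\subsection{Lattices in automorphism groups of graphs}

All graphs are simple, connected and locally finite. Their vertices may be colored with finitely many colors, and automorphisms are then required to preserve the colors. The group $G=\Aut(X)$ is second countable, totally disconnected and locally compact. The pointwise stabilizers of finite non-empty sets of vertices are compact open subgroups and form a neighborhood basis of the identity.

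A \emph{uniform lattice} in a locally compact group is a discrete cocompact subgroup. Two subgroups are \emph{commensurable} if their intersection has finite index in both. We only consider graphs on which $G$ has finitely many orbits, so this definition of a uniform lattice agrees with the one in the introduction.

Let $\Lambda$ be a uniform lattice in $G$. Then $G$ is unimodular and $\Omega=G/\Lambda$ carries a unique $G$-invariant probability measure $m$. An open subgroup $H$ of $G$ has finitely many orbits on $\Omega$. They are open and compact, and so $H\cap g\Lambda g^{-1}$ is a uniform lattice in $H$ for every $g\in G$. If $U$ is a compact open subgroup, the measure of the orbit $Ug\Lambda$ is proportional to $|U\cap g\Lambda g^{-1}|^{-1}$. Therefore \emph{every non-empty $U$-invariant subset of $\Omega$ has positive rational measure}.

\subsection{Polycyclic groups}

A general reference is \cite{LR}. We will use the following three theorems.

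\begin{theo}[Mal'cev] \label{theo: Malcev}
Every subgroup of a polycyclic group $P$ is an intersection of subgroups of finite index. In particular, if $Q_0\leq Q\leq P$ and $[Q:Q_0]$ is finite, then $P_0\cap Q\subseteq Q_0$ for some normal subgroup $P_0$ of finite index in $P$.
\end{theo}

\begin{theo}[Jategaonkar \cite{Jat}, Roseblade \cite{Ros}] \label{theo: JR}
If $P$ is polycyclic, the submodules of finite index in a finitely generated $\Z P$-module have zero intersection.
\end{theo}

For a unitary representation $\pi$ of a locally compact group $H$, we write $\overline{H}^1(H,\pi)$ for the reduced first cohomology. It is non-zero if and only if some affine isometric action with linear part $\pi$ has no almost fixed points.

\begin{theo}[Shalom \cite{Sha00}, \cite{Sha04}] \label{theo: Shalom}
\leavevmode
\begin{enumerate}
\item A second countable, compactly generated, locally compact group $H$ without property \textup{(T)} has an irreducible unitary representation $\pi$ with $\overline{H}^1(H,\pi)\neq 0$.
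\item A unitary representation $\pi$ of a polycyclic group $P$ with $\overline{H}^1(P,\pi)\neq 0$ has a non-zero finite dimensional subrepresentation.
\end{enumerate}
\end{theo}

The next lemma removes torsion from the groups we are interested in.

\begin{lemma} \label{lemma: Kurosh}
A free product of finitely many virtually polycyclic groups has a subgroup of finite index of the form $P_1*\cdots*P_k$ with $k\geq 0$, where each $P_i$ is torsion-free polycyclic and either infinite cyclic or one-ended.
\end{lemma}
\begin{proof}
In each factor choose a torsion-free polycyclic normal subgroup of finite index. Map the free product onto the direct product of the finite quotients. By Kurosh's theorem, the kernel is a free product of finitely many conjugates of the chosen subgroups and a free group of finite rank. An infinite polycyclic group has one or two ends, and a torsion-free group with two ends is cyclic.
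\end{proof}

\section{Expansive actions and their torsors} \label{sec: torsors}

In this section $P$ is a polycyclic group that acts on a profinite group $K$ by continuous automorphisms. An open normal subgroup $U$ of $K$ is \emph{separating} if $\bigcap_{\gamma\in P}\gamma(U)=1$. The action is \emph{expansive} if a separating subgroup exists. Expansiveness passes to closed invariant subgroups of $K$ and to subgroups of finite index in $P$.

If $U$ is separating, then $k\mapsto(\gamma^{-1}(k)U)_{\gamma\in P}$ embeds $K$ into $(K/U)^P$. In particular, a subgroup of finite index in $P$ fixes only finitely many elements of $K$.

\begin{defi}
A \emph{torsor} for $(K,P)$ is a non-empty compact Hausdorff space $Z$ with a continuous simply transitive action of $K$ and an action of $P$ such that $\gamma(kz)=\gamma(k)\gamma(z)$ for all $\gamma\in P$, $k\in K$ and $z\in Z$. A point of $Z$ is \emph{periodic} if its $P$-orbit is finite.
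\end{defi}

We will show that periodic points are dense if the action on $K$ is expansive. Some hypothesis on $K$ is certainly needed.

\begin{ex}
Let $P=\Z$ act trivially on $K=\Z_p$ and by translations on $Z=\Z_p$. Then $Z$ is a torsor without periodic points.
\end{ex}

We call $K$ \emph{split} if there is a $P$-invariant set $\N$ of open normal subgroups of $K$, consisting of finitely many $P$-orbits, such that $K\to\prod_{N\in\N}K/N$ is an isomorphism. The following lemma is the inductive step in the decomposition of $K$.

\begin{lemma} \label{lemma: devissage}
Let $U\neq K$ be a separating subgroup. Then $K$ has a closed normal $P$-invariant subgroup $L$ such that $L$ is elementary abelian or split, and $K/L$ has a separating subgroup of index less than $[K:U]$.
\end{lemma}
\begin{proof}
Let $M=V/U$ be a minimal normal subgroup of $K/U$ and put $L=\bigcap_{\gamma\in P}\gamma(V)$. Then $V/L$ is a separating subgroup of $K/L$ of smaller index. Moreover, $L$ embeds into $M^P$. Its image in each coordinate is $LU/U$, which is normal in $K/U$ and hence equal to $1$ or $M$. If it is $1$, or if $M$ is abelian, then $L$ is elementary abelian.

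Otherwise $M\simeq S^r$ for a non-abelian finite simple group $S$. So $L$ is a closed subgroup of a product of copies of $S$ that maps onto every factor. Let $\N$ be the set of kernels of these maps $L\to S$. It is $P$-invariant, has at most $r$ orbits and has trivial intersection. A group maps onto the product of its quotients by finitely many distinct normal subgroups if these quotients are non-abelian and simple. By compactness, $L\to\prod_{N\in\N}L/N$ is therefore surjective.
\end{proof}

We now treat the two kinds of pieces.

\begin{lemma} \label{lemma: abelian}
If $K$ is an elementary abelian $p$-group and the action is expansive, then periodic points are dense in every torsor $Z$.
\end{lemma}
\begin{proof}
Let $\widehat{K}$ be the group of continuous homomorphisms $K\to\F_p$. Let $E$ be the space of all functions $f\colon Z\to\F_p$ such that $f(kz)=\chi(k)+f(z)$ for some $\chi\in\widehat{K}$ and all $k,z$. We have an exact sequence of $\F_pP$-modules
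$$0\to\F_p\to E\to\widehat{K}\to 0.$$
If $U$ is separating, the translates of the characters of $K/U$ separate the points of $K$, so they span $\widehat{K}$. Hence $E$ is a finitely generated module.

Let $z\in Z$ and let $E_1$ be a finite subspace of $E$ that contains the constants. The points $z'$ with $f(z')=f(z)$ for all $f\in E_1$ form a neighborhood of $z$, and these neighborhoods form a basis at $z$. By Theorem \ref{theo: JR} there is a submodule $E_0$ of finite index with $E_0\cap E_1=0$. Choose a linear form $\lambda$ on $E$ that vanishes on $E_0$ and agrees on $E_1$ with the evaluation $\operatorname{ev}_z$.

The form $\lambda-\operatorname{ev}_z$ factors through $\widehat{K}$. By Pontryagin duality it is given by an element $k\in K$, and so $\lambda=\operatorname{ev}_{z'}$ with $z'=kz$. The point $z'$ lies in the given neighborhood. Since $E$ separates points, $z'$ is fixed by the kernel of the action of $P$ on the finite module $E/E_0$.
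\end{proof}

\begin{lemma} \label{lemma: split}
If $K$ is split, then periodic points are dense in every torsor $Z$.
\end{lemma}
\begin{proof}
The map $Z\to\prod_{N\in\N}N\backslash Z,\ z\mapsto(z_N)$ is a homeomorphism, and $\gamma\in P$ maps the factor $N\backslash Z$ bijectively onto $\gamma(N)\backslash Z$. Let $P_N$ be the stabilizer of $N$ in $P$ and let $P_N^0$ be the kernel of its action on the finite set $N\backslash Z$.

Let $z\in Z$ and let $N_1,\ldots,N_r\in\N$ be distinct. By Theorem \ref{theo: Malcev} there is a normal subgroup $P_0$ of finite index in $P$ such that
\begin{enumerate}
\item $P_0\cap P_N\subseteq P_N^0$ for all $N\in\N$, and
\item $N_1,\ldots,N_r$ lie in distinct $P_0$-orbits.
\end{enumerate}
Indeed, it suffices to arrange (1) for one $N$ from each of the finitely many $P$-orbits. For (2), if $N_j=\gamma(N_i)$ with $i\neq j$, then $\gamma\notin P_{N_i}$, and we require $\gamma\notin P_0P_{N_i}$.

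Choose representatives of the $P_0$-orbits on $\N$ that include $N_1,\ldots,N_r$. For a representative $N$ and $\gamma\in P_0$ put $z'_{\gamma(N)}=\gamma(z_N)$. This is well defined by (1). The resulting point $z'$ is fixed by $P_0$ and agrees with $z$ at $N_1,\ldots,N_r$.
\end{proof}

\begin{theo} \label{theo: periodic}
If a polycyclic group $P$ acts expansively on a profinite group $K$, then periodic points are dense in every torsor $Z$ for $(K,P)$.
\end{theo}
\begin{proof}
We use induction on the index of a separating subgroup. If the index is one, $Z$ is a point. Otherwise let $L$ be as in Lemma \ref{lemma: devissage} and let $O\subseteq Z$ be open and non-empty.

The quotient $L\backslash Z$ is a torsor for $(K/L,P)$ and the image of $O$ in it is open. By induction this image contains a periodic point. Let $P_1$ be its stabilizer. The fiber over this point meets $O$ and is a torsor for $(L,P_1)$. Because $P_1$ has finite index in $P$, Lemma \ref{lemma: abelian} or Lemma \ref{lemma: split} applies to this fiber. So $O$ contains a point with finite $P_1$-orbit, and hence with finite $P$-orbit.
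\end{proof}

\section{Open subgroups with a polycyclic lattice} \label{sec: envelopes}

To apply Theorem \ref{theo: periodic} we need compact open subgroups of $\Aut(X)$ that are normalized by the one-ended free factors of $\Gamma$.

\subsection{Compact open normal subgroups}

For nilpotent lattices the next proposition follows from the work of Trofimov \cite{Tro}. For related results on locally compact groups with a solvable lattice see \cite{MSSW} and \cite{LeB}. We make no claim of novelty for it, and include a proof based on Shalom's method \cite{Sha04}.

\begin{prop} \label{prop: compact normal}
Let $H$ be a second countable, totally disconnected, locally compact group with a polycyclic uniform lattice $P$. Then $H$ has a compact open normal subgroup.
\end{prop}
\begin{proof}
We use induction on the Hirsch length of $P$. If $P$ is finite, $H$ is compact. So assume that $P$ is infinite. Then $P$ does not have property (T), and neither does the compactly generated group $H$. By Theorem \ref{theo: Shalom} (1) there is an affine isometric action $\beta$ of $H$ without almost fixed points whose linear part $\pi$ is irreducible.

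Let us check that $P$ has no almost fixed points either. Let $D$ be a relatively compact Borel fundamental domain for $H/P$. Given a vector $v$, let $w$ be the average of $\beta(d)v$ over $d\in D$. For $h$ in a compact set $C$ and $d\in D$ write $hd=d'\gamma$, with $d'\in D$ and $\gamma$ in the finite set $T=P\cap D^{-1}CD$. The map $d\mapsto d'$ preserves the measure. Thus
$$\|\beta(h)w-w\|\leq\max_{\gamma\in T}\|\beta(\gamma)v-v\|.$$
It follows that $\overline{H}^1(P,\pi)\neq 0$.

By Theorem \ref{theo: Shalom} (2) there is a non-zero orthogonal projection $q$ of finite rank that commutes with $\pi(P)$. The average of $\pi(h)q\pi(h)^{-1}$ over $H/P$ is a non-zero trace class operator that commutes with $\pi(H)$. Since $\pi$ is irreducible, it is finite dimensional.

So $\beta$ is a continuous homomorphism to a Lie group, and its kernel $N$ is open. The group $H/N$ is infinite because $\beta$ has no fixed point, and the image of $P$ has finite index in it. Therefore the uniform lattice $P\cap N$ of $N$ has smaller Hirsch length than $P$. By induction $N$ has a compact open normal subgroup $K_1$. The quotient $N/K_1$ is virtually polycyclic, so it has a largest finite normal subgroup. The preimage of this subgroup is the largest compact normal subgroup of $N$. It is open, and it is normal in $H$.
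\end{proof}

\subsection{One-ended free factors}

Let $\Gamma=P_1*\cdots*P_k$, where each $P_i$ is finitely generated and either infinite cyclic or one-ended. We use the word metric of a union of finite generating sets of the $P_i$. A \emph{coset} means a set $\gamma P_i$. Cosets are isometrically embedded, and bounded neighborhoods of distinct cosets have bounded intersection. The following lemma is due to Papasoglu and Whyte \cite{PW}. We recall the argument because we need the bound to be uniform.

\begin{lemma} \label{lemma: PW}
A quasi-isometry $f$ of $\Gamma$ maps every one-ended coset $Y$ to within Hausdorff distance $R$ of a one-ended coset, where $R$ depends only on $\Gamma$ and the constants of $f$.
\end{lemma}
\begin{proof}
For $v\in\Gamma$, the $i$-th \emph{branch} at $v$ consists of all $vw$ such that the normal form of $w$ starts with a letter from $P_i$. A path between different branches passes through $v$.

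Let $c$ bound the distance between the images under $f$ of adjacent vertices. The set of $y\in Y$ with $d(f(y),v)\leq c$ has uniformly bounded diameter. As $Y$ is a one-ended Cayley graph, the complement of this set in $Y$ has one infinite component, and the other components lie at uniformly bounded distance from the set. The infinite component is mapped into a single branch at $v$, which we call \emph{heavy}. So the points of $f(Y)$ outside the heavy branch lie within a uniform distance $R_1$ of $v$. Let $C(v)$ be the coset through $v$ that meets the heavy branch.

Choose $v_0\in f(Y)$. As long as possible, choose $v_{n+1}\in C(v_n)$ with $C(v_{n+1})\neq C(v_n)$. Then $v_0$ is outside the heavy branch at $v_n$ and $d(v_0,v_n)\geq n$. So the process stops, and we obtain a coset $C$ with $C(v)=C$ for all $v\in C$. Every vertex outside $C$ lies in a non-heavy branch at some $v\in C$. Hence $f(Y)$ is contained in the $R_1$-neighborhood of $C$.

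A one-ended group does not embed quasi-isometrically into $\Z$, so $C$ is one-ended. By the same argument, a quasi-inverse of $f$ maps $C$ into a uniform neighborhood of a coset. This coset must be $Y$, and the lemma follows.
\end{proof}

\begin{cor} \label{cor: open subgroup}
If $\Gamma$ is a uniform lattice in $G=\Aut(X)$ and $P_i$ is one-ended, then $P_i$ is a uniform lattice in an open subgroup of $G$.
\end{cor}
\begin{proof}
Fix a vertex $x_0$ and call the sets $\gamma P_jx_0$ with $P_j$ one-ended \emph{pieces}. The orbit map $\Gamma\to X$ is a quasi-isometry. So by Lemma \ref{lemma: PW} there is an $R$ such that every $g\in G$ maps every piece to within Hausdorff distance $R$ of a unique piece. This defines an action of $G$ on the set of pieces.

Let $H$ be the stabilizer of $Y=P_ix_0$. It contains $P_i$, and $Hx_0$ lies in the $R$-neighborhood of $Y$. So $P_i$ is cocompact in $H$. Only finitely many pieces $Y'\neq Y$ meet the ball of radius $R$ about $x_0$. For each of them choose a vertex of $Y$ at distance more than $R$ from $Y'$. An automorphism that fixes these vertices and $x_0$ lies in $H$. Thus $H$ is open.
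\end{proof}

\section{An obstruction to the Leighton property} \label{sec: obstruction}

In this section we show that a group with the Leighton property induces the full profinite topology on each of its finitely generated subgroups.

\begin{prop} \label{prop: obstruction}
Assume that $\Gamma$ has the Leighton property. Let $\Delta\leq\Gamma$ be finitely generated and let $\Delta_0$ be a normal subgroup of finite index in $\Delta$. Then $\Gamma_0\cap\Delta\subseteq\Delta_0$ for some normal subgroup $\Gamma_0$ of finite index in $\Gamma$.
\end{prop}
\begin{proof}
Let $\theta\colon\Delta\to F=\Delta/\Delta_0$ be the quotient map. Let $S$ and $T$ be finite generating sets of $\Gamma$ and $\Delta$, regarded as disjoint sets of labels. Take the vertex set $\Gamma\sqcup(\Gamma\times F)$, with different colors on the two parts. For $x\in\Gamma$ and $f\in F$, join $x$ to $(x,f)$, and add directed labeled edges
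$$x\xrightarrow{s}xs\quad(s\in S)\qquad\text{and}\qquad(x,f)\xrightarrow{t}(xt,f)\quad(t\in T).$$
Subdivide each labeled edge by two vertices whose colors record its label and direction, and call the result $X$. Every $g\in\Aut(X)$ acts on $\Gamma$ as left multiplication by some $\overline{g}\in\Gamma$. It maps the \emph{sheets} $x\Delta\times\{f\}$ over $x\Delta$ to the sheets over $\overline{g}x\Delta$.

Choose $u\colon\Gamma\to F$ with $u(1)=1$ and $u(x\delta)=u(x)\theta(\delta)$ for $x\in\Gamma$ and $\delta\in\Delta$. We extend left multiplication on $\Gamma$ to two actions on $X$ by
$$\rho_1(\gamma)(x,f)=(\gamma x,f)\qquad\text{and}\qquad\rho_2(\gamma)(x,f)=\big(\gamma x,fu(x)u(\gamma x)^{-1}\big).$$
The second formula defines automorphisms because $u(x)u(\gamma x)^{-1}$ depends only on $x\Delta$. Both $\rho_1(\Gamma)$ and $\rho_2(\Gamma)$ are uniform lattices isomorphic to $\Gamma$.

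By assumption there are $g\in\Aut(X)$ and a normal subgroup $\Gamma_0$ of finite index in $\Gamma$ with $g^{-1}\rho_1(\Gamma_0)g\subseteq\rho_2(\Gamma)$. Let $\delta\in\Gamma_0\cap\Delta$. Comparing the actions on $\Gamma$ gives $g^{-1}\rho_1(\overline{g}\delta\overline{g}^{-1})g=\rho_2(\delta)$. Since $\rho_1(\overline{g}\delta\overline{g}^{-1})$ preserves every sheet over $\overline{g}\Delta$, the automorphism $\rho_2(\delta)$ preserves every sheet over $\Delta$. But $\rho_2(\delta)(1,f)=(\delta,f\theta(\delta)^{-1})$. So $\delta\in\Delta_0$.
\end{proof}

For solvable subgroups this has the following consequence.

\begin{cor} \label{cor: solvable}
Assume that $\Gamma$ has the Leighton property. Let $Q\leq\Gamma$ be either finitely generated and solvable of finite Pr\"ufer rank, or finitely presented and nilpotent-by-abelian. Then $Q$ is polycyclic.
\end{cor}
\begin{proof}
Suppose that $Q$ is not polycyclic. Below, $\Gamma_0$ is an arbitrary normal subgroup of finite index in $\Gamma$.

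In the first case $Q$ is minimax by a theorem of Robinson, and by a theorem of Mal'cev it has an abelian subgroup that is not finitely generated (see \cite{LR} for both). So there are abelian subgroups $\Delta_0\leq A\leq Q$ such that $\Delta_0$ is finitely generated and $A/\Delta_0$ is a Pr\"ufer $p$-group. Let $\Delta/\Delta_0$ be its subgroup of order $p$. A Pr\"ufer group has no proper subgroup of finite index, so $(\Gamma_0\cap A)\Delta_0=A$. Hence $(\Gamma_0\cap\Delta)\Delta_0=\Delta$, which contradicts Proposition \ref{prop: obstruction}.

In the second case $Q'$ is nilpotent, so $Q'/Q''$ is not finitely generated. The complement of the Bieri--Neumann--Strebel invariant of the metabelian group $Q/Q''$ is therefore non-empty \cite{BNS}. It is a rational polyhedron \cite{BG}, and a rational point in it gives an epimorphism $\chi\colon Q\to\Z$ whose kernel is not finitely generated \cite{BNS}. Since $Q$ is finitely presented and solvable, \cite{BiS} provides $t\in Q$ and a finitely generated subgroup $\Delta$ with $t^{-1}\Delta t\subseteq\Delta$ and $\ker\chi=\bigcup_n t^n\Delta t^{-n}$. The inclusion is strict, so $t^{-1}\Delta t$ lies in a maximal subgroup $M$ of $\Delta$.

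As $\Delta'$ is nilpotent, $M$ contains $\Delta''$. Maximal subgroups of finitely generated metabelian groups have finite index \cite{Hal}. So the normal core $\Delta_0$ of $M$ has finite index in $\Delta$. The images of $\Delta$ and $t^{-1}\Delta t$ in $\Gamma/\Gamma_0$ have the same order, and therefore $\Delta=(\Gamma_0\cap\Delta)\,t^{-1}\Delta t$. Thus $\Gamma_0\cap\Delta\not\subseteq\Delta_0$, which again contradicts Proposition \ref{prop: obstruction}.
\end{proof}

\section{The common covering theorem} \label{sec: main}

Throughout this section $\Lambda$ is a uniform lattice in $G=\Aut(X)$, and $m$ is the invariant probability measure on $\Omega=G/\Lambda$. For a compact open subgroup $U$ of $G$, let $\A$ be the finite set of $U$-orbits in $\Omega$ and let $\alpha\colon\Omega\to\A$ be the natural map. Our aim is to produce finite orbits of a second lattice on $\Omega$.

\subsection{Finite models}

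We first construct finite actions that imitate $\Omega$ locally and have the same statistics.

\begin{defi}
Let $S$ be a finite subset of $G$. A \emph{model} for $S$ (with respect to $U$) is a non-empty finite set $Y$ with an action of $\langle S\rangle$ and a labeling $\ell\colon Y\to\A$ such that
\begin{enumerate}
\item $|\ell^{-1}(a)|=m(a)|Y|$ for every $a\in\A$, and
\item for every $y\in Y$ and $s\in S$ there is an $\omega\in\Omega$ with $\ell(y)=\alpha(\omega)$ and $\ell(sy)=\alpha(s\omega)$.
\end{enumerate}
\end{defi}

\begin{lemma} \label{lemma: cyclic model}
If $s\in G$ has infinite order, then $\{s\}$ has a model.
\end{lemma}
\begin{proof}
For $a,b\in\A$ the set $a\cap s^{-1}b$ is invariant under $U\cap s^{-1}Us$, so its measure $w(a,b)$ is rational. We have $\sum_b w(a,b)=m(a)$ and $\sum_a w(a,b)=m(b)$. Let $n$ be a common denominator, and let $Y$ have $n\,m(a)$ points with label $a$. There is a permutation of $Y$ that sends exactly $n\,w(a,b)$ points with label $a$ to points with label $b$. Let $s$ act by this permutation.
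\end{proof}

The next proposition is where Sections \ref{sec: torsors} and \ref{sec: envelopes} enter.

\begin{prop} \label{prop: polycyclic model}
If $P=\langle S\rangle$ is polycyclic and a uniform lattice in an open subgroup $H$ of $G$, then $S$ has a model.
\end{prop}
\begin{proof}
By Proposition \ref{prop: compact normal}, $H$ has a compact open normal subgroup $K$. Choose an open normal subgroup $V$ of $K$ with $V\subseteq U$ and put $N=\bigcap_{\gamma\in P}\gamma V\gamma^{-1}$. Then $P$ acts expansively on $K/N$ by conjugation.

Consider one of the finitely many $H$-orbits $\Omega_1\simeq H/\Lambda_1$ in $\Omega$. The uniform lattice $\Lambda_1$ maps with finite kernel to the virtually polycyclic group $H/K$. So it is virtually polycyclic and has a torsion-free subgroup $\Lambda'$ of finite index. Put $\Omega'=H/\Lambda'$. The map $\Omega'\to\Omega_1$ carries the $H$-invariant probability measure to the normalized restriction of $m$. The group $K$ acts freely on $\Omega'$, with finitely many orbits. In particular, all $V$-orbits in $\Omega'$ have the same measure.

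The group $P$ acts on $Z=N\backslash\Omega'$. A subgroup $P_1$ of finite index preserves every $K/N$-orbit in $Z$, and these orbits are torsors for $(K/N,P_1)$. By Theorem \ref{theo: periodic}, each of the finitely many $V/N$-orbits in $Z$ contains a periodic point. Choose a normal subgroup $P_0$ of finite index in $P$ that fixes a point in each of them. Let $Y_1$ be the set of all fixed points of $P_0$ in $Z$. It is $P$-invariant.

If $z\in Y_1$ and $v\in V/N$, then $vz\in Y_1$ if and only if $P_0$ fixes $v$, because $V/N$ acts freely. By expansiveness, $P_0$ fixes only finitely many elements of $V/N$. So $Y_1$ is finite and meets all $V/N$-orbits in the same number of points.

For $y=N\omega'\in Y_1$ put $\ell(y)=\alpha(\omega)$, where $\omega$ is the image of $\omega'$ in $\Omega$. Since $N\subseteq V\subseteq U$, this is well defined and depends only on the $V/N$-orbit of $y$. Hence $|\ell^{-1}(a)|/|Y_1|=m(a\cap\Omega_1)/m(\Omega_1)$. Moreover, $\ell(sy)=\alpha(s\omega)$ for $s\in S$.

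The $H$-orbits in $\Omega$ have rational measure. So a disjoint union of suitably many copies of the sets $Y_1$, for the various $H$-orbits, is a model.
\end{proof}

Because condition (1) is an exact equality, models can be combined.

\begin{lemma} \label{lemma: free product model}
Let $S=S_1\cup\cdots\cup S_k$ be such that $\langle S\rangle=\langle S_1\rangle*\cdots*\langle S_k\rangle$. If every $S_i$ has a model, then so does $S$.
\end{lemma}
\begin{proof}
After taking disjoint unions of copies, we may assume that the $k$ models have the same cardinality. By (1) we can identify them through bijections that preserve the labels. The actions of the factors then define an action of the free product, and (2) still holds.
\end{proof}

\subsection{From models to points of $\Omega$}

In the next proposition it matters that $G$ is the full automorphism group of $X$.

\begin{prop} \label{prop: gluing}
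Let $\Gamma$ be a torsion-free, finitely presented uniform lattice in $G$ with finite generating set $S$. Then there are arbitrarily small compact open subgroups $U$ with the following property. Let $\ell\colon\Gamma\to\A$ be such that, for all $\gamma\in\Gamma$ and $s\in S$, the pair $(\ell(\gamma),\ell(s\gamma))$ equals $(\alpha(\omega'),\alpha(s\omega'))$ for some $\omega'\in\Omega$. Then there is a unique $\omega\in\Omega$ with $\ell(\gamma)=\alpha(\gamma\omega)$ for all $\gamma\in\Gamma$.
\end{prop}
\begin{proof}
The group $\Gamma$ acts freely on $X$. As it is finitely presented, there is an $r\geq 1$ such that $\Gamma$ has defining relations of length at most $r$ in $S$, and $\pi_1(X)$ is generated by conjugates of closed paths of length at most $r$.

Since $\Lambda$ is discrete and cocompact, some neighborhood of the identity meets every conjugate of $\Lambda$ trivially. Choose a finite set $B_0$ of vertices whose pointwise stabilizer lies in this neighborhood. Then, for $\lambda\in\Lambda$ and $\varphi\in G$,
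\begin{equation} \label{eq: free}
\text{if $\lambda\varphi$ and $\varphi$ agree on a translate of $B_0$, then $\lambda=1$.}
\end{equation}
Let $D$ be a set of representatives of the $\Gamma$-orbits of vertices, and let $\Sigma_n$ be the ball of radius $n$ about $1$ in $\Gamma$. Put $B=\Sigma_nD$, where $n$ is so large that $B$ contains $\Sigma_rB_0$ and the $r$-neighborhood of $D$. Let $U$ be the pointwise stabilizer of $B$. It becomes arbitrarily small as $n$ grows.

\medskip

For $\gamma\in\Gamma$ write $\ell(\gamma)=Uh\Lambda$, and let $\OO_\gamma$ be the set of restrictions to $\gamma^{-1}B$ of the automorphisms $\lambda h^{-1}\gamma$ with $\lambda\in\Lambda$. This set does not depend on $h$. For $g\in G$ we have
\begin{equation} \label{eq: charts}
\alpha(\gamma g\Lambda)=\ell(\gamma)\quad\Longleftrightarrow\quad g^{-1}|_{\gamma^{-1}B}\in\OO_\gamma.
\end{equation}
By the assumption on $\ell$, every member of $\OO_\gamma$ agrees with a member of $\OO_{s\gamma}$ on the intersection of their domains, and conversely. This intersection contains $\gamma^{-1}B_0$. So by (\ref{eq: free}) we obtain a bijection $\OO_\gamma\to\OO_{s\gamma}$ for every edge $(\gamma,s\gamma)$ of the Cayley graph.

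Compose these bijections along a closed path of length at most $r$ that starts at $\gamma$. All the domains involved contain $\gamma^{-1}B_0$, and the restriction to this set never changes. By (\ref{eq: free}) the composition is the identity. Since the defining relations have length at most $r$, we can choose $\varphi_\gamma\in\OO_\gamma$ for all $\gamma$ such that $\varphi_\gamma$ and $\varphi_{s\gamma}$ always agree where both are defined.

Let $x=\delta d$ be a vertex, with $\delta\in\Gamma$ and $d\in D$. The set of $\gamma$ with $x\in\gamma^{-1}B$ is $\Sigma_n\delta^{-1}$, which is connected in the Cayley graph. So the $\varphi_\gamma$ fit together to a map $\varphi\colon X\to X$. On every ball of radius $r$, this map agrees with an automorphism. Hence $\varphi$ is a covering under which closed paths of length at most $r$ lift to closed paths. By the choice of $r$, it is bijective. So $\varphi\in G$, and $\omega=\varphi^{-1}\Lambda$ has the required property by (\ref{eq: charts}).

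\medskip

If $\psi^{-1}\Lambda$ also has this property, then $\psi=\lambda_\gamma\varphi$ on $\gamma^{-1}B$ for suitable $\lambda_\gamma\in\Lambda$. By (\ref{eq: free}) we have $\lambda_{s\gamma}=\lambda_\gamma$. So all $\lambda_\gamma$ are equal and $\psi^{-1}\Lambda=\omega$.
\end{proof}

\subsection{Commensurability of lattices}

We can now assemble the pieces.

\begin{theo} \label{theo: main}
Let $X$ be a connected locally finite graph and let $\Gamma$ and $\Lambda$ be uniform lattices in $\Aut(X)$. Assume that $\Gamma$ is virtually a free product of finitely many polycyclic groups. Then the set of all $g$ such that $\Gamma$ and $g\Lambda g^{-1}$ are commensurable is dense in $\Aut(X)$.
\end{theo}
\begin{proof}
We may replace $\Gamma$ by a subgroup of finite index, so let $\Gamma=P_1*\cdots*P_k$ be as in Lemma \ref{lemma: Kurosh}. If $k=0$, then $X$ is finite and there is nothing to prove. Otherwise let $S_i$ be a finite generating set of $P_i$, consisting of one element if $P_i$ is cyclic, and put $S=\bigcup_iS_i$. The group $\Gamma$ is torsion-free and finitely presented. Let $U$ be as in Proposition \ref{prop: gluing}.

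If $P_i$ is cyclic, then $S_i$ has a model by Lemma \ref{lemma: cyclic model}. If $P_i$ is one-ended, then $S_i$ has a model by Corollary \ref{cor: open subgroup} and Proposition \ref{prop: polycyclic model}. So by Lemma \ref{lemma: free product model} there is a model $(Y,\ell)$ for $S$.

For $y\in Y$ apply Proposition \ref{prop: gluing} to the map $\gamma\mapsto\ell(\gamma y)$. We obtain $\omega_y\in\Omega$ with $\alpha(\gamma\omega_y)=\ell(\gamma y)$ for all $\gamma\in\Gamma$. By uniqueness, $\omega_{\gamma y}=\gamma\omega_y$. Therefore $\omega_y$ has a finite $\Gamma$-orbit. Every $a\in\A$ has positive measure, so it occurs as a label and contains some $\omega_y$. Since $U$ is arbitrarily small, the points with finite $\Gamma$-orbit are dense in $\Omega$. Their preimage is then dense in $G$.

Finally, if $g\Lambda$ has a finite $\Gamma$-orbit, then $\Gamma\cap g\Lambda g^{-1}$ has finite index in $\Gamma$. It is thus a uniform lattice, and so it also has finite index in $g\Lambda g^{-1}$.
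\end{proof}

For $\Lambda=\Gamma$ the theorem says that the commensurator of $\Gamma$ is dense in $\Aut(X)$. It also yields the statements about covers announced in the introduction.

\begin{cor}
Let $X_1$ and $X_2$ be finite connected simplicial complexes with isomorphic universal covers. If $\pi_1(X_1)$ is virtually a free product of polycyclic groups, then $X_1$ and $X_2$ have a common finite cover.
\end{cor}
\begin{proof}
Let $\widetilde{X}$ be the common universal cover. Let $X$ be the graph whose vertices are the simplices of $\widetilde{X}$, colored by dimension, with each simplex joined to its faces of codimension one. Then $\Aut(X)=\Aut(\widetilde{X})$, and the deck groups $\Gamma$ and $\Lambda$ are uniform lattices. For $g$ as in Theorem \ref{theo: main}, the quotient of $\widetilde{X}$ by $\Gamma\cap g\Lambda g^{-1}$ is a common finite cover.
\end{proof}

\begin{cor}
If $X$ has polynomial growth, any two uniform lattices in $\Aut(X)$ are commensurable up to conjugacy.
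\end{cor}
\begin{proof}
The lattices are finitely generated and virtually nilpotent by Gromov's theorem \cite{Gro}.
\end{proof}

Combining Theorem \ref{theo: main} with Section \ref{sec: obstruction} gives the classification.

\begin{theo} \label{theo: classification}
Let $\Gamma$ be a free product of finitely many groups, each of which is either finitely generated and virtually solvable of finite Pr\"ufer rank, or finitely presented and virtually nilpotent-by-abelian. Then $\Gamma$ has the Leighton property if and only if every factor is virtually polycyclic.
\end{theo}
\begin{proof}
The condition is sufficient by Lemma \ref{lemma: Kurosh} and Theorem \ref{theo: main}. It is necessary by Corollary \ref{cor: solvable}, applied to a suitable subgroup of finite index in each factor.
\end{proof}

The graphs of Section \ref{sec: obstruction} illustrate both sides of Theorem \ref{theo: classification}.

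\begin{ex}
In the proof of Proposition \ref{prop: obstruction} take $\Gamma=\Z^2$, $\Delta=\Z\times 0$ and $\Delta_0=2\Z\times 0$. There are two sheets over every row, and they can be exchanged independently, so $\Aut(X)=(\Z/2)^\Z\rtimes\Z^2$. Let $u(a,b)=a+\varepsilon_b$ modulo $2$, where $\varepsilon_1=1$ and $\varepsilon_b=0$ for $b\neq 1$. The lattices $\rho_1(\Gamma)$ and $\rho_2(\Gamma)$ are not conjugate, because $\rho_1(1,0)$ preserves every sheet and $\rho_2(1,0)$ preserves none. They are not commensurable either, since their intersection is $\rho_1(\Delta_0)$. After conjugating $\rho_2(\Gamma)$ by the exchange of the two sheets over the row $b=1$, the intersection has index two.
\end{ex}

\begin{ex}
Let $\Gamma=\langle a,t\mid tat^{-1}=a^2\rangle$, $\Delta=\langle a\rangle$ and $\Delta_0=\langle a^2\rangle$. The element $a$ has odd order in every finite quotient of $\Gamma$. So no conjugate of $\rho_2(\Gamma)$ is commensurable with $\rho_1(\Gamma)$, although the two lattices are isomorphic.
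\end{ex}

\end{document}
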